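\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Failure of the Harnack inequality: a short proof]{A short proof that the parabolic Harnack inequality fails for time-fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dier, Kemppainen, Siljander and Zacher that the local Harnack inequality fails for diffusion of order $\alpha\in(0,1)$ in time and $\beta\in(0,2]$ in space whenever $d\ge\beta$. The counter-example is an average of Gaussians, and it blows up because a positive $\alpha$-stable random variable has an infinite moment of order $\alpha$. No asymptotic formula is needed, and the critical dimension $d=\beta$ is not a separate case.

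The same solutions violate the $L^\infty$--$L^p$ estimate for every $1\le p<\infty$. We also prove the non-local Harnack inequality of the same authors without using the asymptotics of the fundamental solution at infinity.
\end{abstract}

\maketitle

\section{Introduction}

We study positive solutions of the equation
\begin{equation}\label{equation}
\partial_t^\alpha(u-u_0)+(-\Delta)^{\beta/2}u=0,\qquad 0<\alpha<1,\quad 0<\beta\le2,
\end{equation}
in $(0,\infty)\times\Rd$. Dier, Kemppainen, Siljander and Zacher \cite{DKSZ} proved that for $d\ge\beta$ these solutions satisfy no local Harnack inequality, however long the time lag. Our main purpose is to give a simpler proof of this theorem. We also reprove the substitute found in \cite{DKSZ}, a Harnack inequality whose constant involves potentials of the initial data.

The failure is due to the memory. For $\alpha=1$ the inequality holds, see \cite{CK} for $\beta<2$. For $\alpha<1$ and $\beta=2$, Zacher \cite{Zacher} proved a weak Harnack inequality in all dimensions, and Ryszewska and Zacher \cite{RZ} recently obtained the full inequality for globally positive local solutions when $d=1$.

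The proof in \cite{DKSZ} lets the initial data concentrate at a point and applies two-sided bounds for the fundamental solution $Z$. These bounds were derived in \cite{KSZ} from the theory of Fox $H$-functions. Chen, Kim, Kumagai and Wang \cite{CKKW} and Deng and Schilling \cite{DS} reach such bounds by subordination, starting from estimates for subordinators or from the asymptotics of stable densities.

We keep the idea of concentrating the data, but dispense with all these estimates. Let $h$ be the Gaussian heat kernel. Our solutions are
\[
u_n(t,x)=\EE\,h\bigl(\tfrac1n+V_t,x\bigr)
\]
for a suitable random time $V_t$. Away from the origin they stay bounded, since $h(s,x)\le C|x|^{-d}$ for every $s$. At the origin they increase to $\EE(4\pi V_t)^{-d/2}$, which is infinite. Apart from basic integration theory and the Fourier transform of a Gaussian, the only fact we quote for this is the existence of positive stable laws. In particular, we check directly that $u_n$ is a smooth solution.

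The representation by a random time is well known. It combines the subordination of Bochner \cite{Bochner} with its time-fractional counterpart \cite{BM,UZ}, and for $d=1$ it is written as a Gaussian mixture by Pagnini and Paradisi \cite{PP}. The closest earlier argument is in the proof of \cite[Theorem 2.2]{DS}, where for $d<\beta$ the value $Z(t,0)$ is identified, by monotone convergence, with a finite stable moment. We use the same moment in the range where it diverges. Gaussian initial data already occur in the proof of \cite[Theorem 2.3]{DKSZ}.

\section{Preliminaries and main results}

\subsection{Notations and definitions}

Throughout, $\alpha\in(0,1)$, $\beta\in(0,2]$, and $d$ is a positive integer. We write $a\lesssim b$ if $a\le Cb$ with $C=C(d,\alpha,\beta)$, and $a\sim b$ if $a\lesssim b\lesssim a$. The operator $(-\Delta)^{\beta/2}$ is the Fourier multiplier with symbol $|\xi|^\beta$, and
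\begin{equation}\label{gauss}
h(s,x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}=(2\pi)^{-d}\int_{\Rd}e^{ix\cdot\xi-s|\xi|^2}\,d\xi .
\end{equation}

For $a>0$ let $g_a(t)=t^{a-1}/\Gamma(a)$ and $J^af(t)=\int_0^tg_a(t-s)f(s)\,ds$. The time derivative in \eqref{equation} is $\partial_t^\alpha=\frac{d}{dt}J^{1-\alpha}$. The Mittag-Leffler function is the entire function $E_\alpha(z)=\sum_{k\ge0}z^k/\Gamma(1+\alpha k)$. Since $J^ag_b=g_{a+b}$, termwise integration shows that $m(t)=E_\alpha(-\lambda t^\alpha)=\sum_{k\ge0}(-\lambda)^kg_{1+\alpha k}(t)$ satisfies
\begin{equation}\label{relax}
J^{1-\alpha}(m-1)=-\lambda J^1m .
\end{equation}

\subsection{The fundamental solution}

For $0<a\le1$ the function $e^{-\lambda^a}$ is the Laplace transform of a probability measure on $(0,\infty)$. For $a<1$ this is the positive stable law \cite[Section XIII.6, Theorem 1]{Feller}, and for $a=1$ it is a point mass. Take independent positive random variables $S$ and $T$ with
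\[
\EE e^{-\lambda S}=e^{-\lambda^\alpha},\qquad \EE e^{-\lambda T}=e^{-\lambda^{\beta/2}},\qquad\lambda\ge0,
\]
and set
\[
V=S^{-2\alpha/\beta}\,T,\qquad V_t=t^{2\alpha/\beta}\,V .
\]
We need two classical properties, the first of which goes back to Pollard \cite{Pollard}.

\begin{lemma}\label{lemma_V}
\textup{(i)} $\EE e^{-V_t|\xi|^2}=E_\alpha(-|\xi|^\beta t^\alpha)$ for all $t\ge0$ and $\xi\in\Rd$.

\textup{(ii)} If $d\ge\beta$, then $\EE V^{-d/2}=\infty$.
\end{lemma}

\begin{proof}
(i) For $k\ge1$ we have $S^{-\alpha k}=\int_0^\infty g_{\alpha k}(\lambda)e^{-\lambda S}\,d\lambda$, so that
\begin{equation}\label{moments}
\EE S^{-\alpha k}=\frac1{\Gamma(\alpha k)}\int_0^\infty\lambda^{\alpha k-1}e^{-\lambda^\alpha}\,d\lambda=\frac{k!}{\Gamma(1+\alpha k)} .
\end{equation}
Summing the exponential series gives $\EE\exp(zS^{-\alpha})=E_\alpha(z)$, by monotone convergence for $z\ge0$ and then by dominated convergence for $z<0$. Averaging first over $T$, we get $\EE e^{-V_t|\xi|^2}=\EE\exp(-|\xi|^\beta t^\alpha S^{-\alpha})$, and (i) follows.

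(ii) The variables $\lambda^{-\alpha}(1-e^{-\lambda S})$ lie between $0$ and $S^\alpha$ and tend to $0$ as $\lambda\downarrow0$. Their means $\lambda^{-\alpha}(1-e^{-\lambda^\alpha})$ tend to $1$. By dominated convergence this is possible only if $\EE S^\alpha=\infty$. Hence $\EE V^{-d/2}=\EE S^{\alpha d/\beta}\cdot\EE T^{-d/2}=\infty$ for $d\ge\beta$.
\end{proof}

The fundamental solution $Z$ of \eqref{equation} is determined by its Fourier transform, $\int_{\Rd}e^{-ix\cdot\xi}Z(t,x)\,dx=E_\alpha(-|\xi|^\beta t^\alpha)$. Thus part (i) says that
\begin{equation}\label{mixture}
Z(t,x)=\EE\,h(V_t,x).
\end{equation}
As in \cite{DKSZ}, the \emph{mild solution} with data $u_0$ is $u(t,x)=\int_{\Rd}Z(t,x-y)u_0(y)\,dy$, provided that the integral converges.

\subsection{Main results}

The first statement is the counter-example of \cite[Theorem 2.2]{DKSZ}.

\begin{theorem}\label{counter_example}
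Let $d\ge\beta$. There are smooth positive solutions $u_n$, $n\ge1$, of \eqref{equation} in $(0,\infty)\times\Rd$, with initial data $u_n(0,\cdot)=h(\frac1n,\cdot)$, such that
\[
\lim_{n\to\infty}\frac{u_n(t_1,0)}{u_n(t_2,x_0)}=\infty\qquad\text{for all }t_1,t_2>0\text{ and all }x_0\ne0 .
\]
\end{theorem}

Consequently, no inequality $\sup_{Q^-}u\le C\inf_{Q^+}u$ on space-time cylinders $Q^\pm$ around the axis $x=0$ can hold with $C$ independent of $u$.

The same sequence rules out the $L^\infty$--$L^p$ estimate. In \cite[Theorem 2.3]{DKSZ} this was shown by a second construction, for $1\le p<d/\beta$ and for $p=1=d/\beta$.

\begin{theorem}\label{boundedness}
Let $d\ge\beta$. The solutions of Theorem~\ref{counter_example} satisfy
\[
\lim_{n\to\infty}\frac{u_n(t_1,0)}{\|u_n(t_2,\cdot)\|_{L^p(\Rd)}}=\infty\qquad\text{for all }t_1,t_2>0\text{ and all }1\le p<\infty .
\]
\end{theorem}

To state the positive result, define for $0<\rho\le1$
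\[
\kappa(\rho)=\begin{cases}\rho^{\beta-d},&d>\beta,\\ 1-\beta\log\rho,&d=\beta,\\ 1,&d<\beta.\end{cases}
\]

\begin{theorem}\label{harnack}
Let $u$ be a mild solution with data $u_0\ge0$. Let $r>0$, $x_1,x_2\in B_r(0)$ and $(2r)^{\beta/\alpha}\le t_1<t_2$. Put $r_i=2t_i^{\alpha/\beta}$ and
\[
P_i=\int_{B_{r_i}(x_i)}\kappa\Bigl(\frac{|x_i-y|}{r_i}\Bigr)u_0(y)\,dy,\qquad i=1,2 .
\]
Then, with a constant $C=C(d,\alpha,\beta,t_2/t_1)$,
\begin{alignat}{2}
u(t_1,x_1)&\le C\Bigl[1+\frac{P_1}{P_2}\Bigr]u(t_2,x_2)&\qquad&\text{if }d\ge\beta\text{ and }P_2>0,\label{nonlocal}\\
u(t_1,x_1)&\le C\,u(t_2,x_2)&&\text{if }d<\beta.\label{local}
\end{alignat}
For $\beta=2$, every such constant tends to infinity as $t_2/t_1\downarrow1$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.4]{DKSZ} and the time-fractional case of \cite[Theorem 2.7]{DKSZ}. For $d>\beta$, the quotient $P_1/P_2$ equals the quotient of truncated Riesz potentials used there, multiplied by $(r_1/r_2)^{d-\beta}<1$. For $d=\beta$ we have
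\[
\kappa(|x|/r_i)=1+\beta\log2+\alpha\log t_i-\beta\log|x|,
\]
which is the kernel in the proof of \cite[Theorem 2.4]{DKSZ}. (In the statement of that theorem in the arXiv version, the sign of the last term is misprinted.)
\end{remark}

\section{The counter-examples}

\begin{proof}[Proof of Theorem~\ref{counter_example}]
For $t\ge0$ and $x\in\Rd$ let
\[
u_n(t,x)=\EE\,h\bigl(\tfrac1n+V_t,x\bigr).
\]
The integrand is positive and at most $(n/4\pi)^{d/2}$. Hence $u_n$ is positive and continuous, and $u_n(0,\cdot)=h(\frac1n,\cdot)$.

\smallskip\noindent\textbf{The lower bound.} For $t>0$, monotone convergence and Lemma~\ref{lemma_V}(ii) give
\begin{equation}\label{lower}
u_n(t,0)=(4\pi)^{-d/2}\,\EE\bigl(\tfrac1n+V_t\bigr)^{-d/2}\longrightarrow(4\pi)^{-d/2}\,\EE V_t^{-d/2}=\infty .
\end{equation}

\smallskip\noindent\textbf{The upper bound.} We have $|x|^dh(s,x)=(w/\pi)^{d/2}e^{-w}$ with $w=|x|^2/4s$, and this is a bounded function of $w$. Therefore $u_n(t,x_0)\lesssim|x_0|^{-d}$ for all $n$ and $t$. Together with \eqref{lower}, this proves the asserted limit.

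\smallskip\noindent\textbf{The equation.} By \eqref{gauss} and Lemma~\ref{lemma_V}(i),
\[
u_n(t,x)=(2\pi)^{-d}\int_{\Rd}e^{ix\cdot\xi-|\xi|^2/n}\,E_\alpha(-|\xi|^\beta t^\alpha)\,d\xi ,
\]
and the last factor lies in $(0,1]$. So $(-\Delta)^{\beta/2}u_n$ is continuous on $[0,\infty)\times\Rd$, and Fubini's theorem turns \eqref{relax}, with $\lambda=|\xi|^\beta$, into
\[
J^{1-\alpha}\bigl(u_n-u_n(0,\cdot)\bigr)=-J^1(-\Delta)^{\beta/2}u_n .
\]
Differentiating in $t$ gives \eqref{equation} at every point.

\smallskip\noindent\textbf{Smoothness.} Use $\tau=t^{2\alpha/\beta}>0$ as the time variable. From \eqref{gauss} we get $|\partial_s^k\partial_x^\gamma h(s,x)|\le C_{k,\gamma}\,s^{-k-(d+|\gamma|)/2}$. Since $V/(\frac1n+\tau V)\le1/\tau$, it follows that
\[
\bigl|\partial_\tau^k\partial_x^\gamma\bigl[h(\tfrac1n+\tau V,x)\bigr]\bigr|\le C_{k,\gamma}\,\tau^{-k}n^{(d+|\gamma|)/2}.
\]
The bound does not depend on $V$, so we may differentiate under the expectation any number of times.
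\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundedness}]
Being an average of centered Gaussians, $u_n(t_2,\cdot)$ has integral one and is largest at the origin. Hence $\|u_n(t_2,\cdot)\|_{L^p}\le u_n(t_2,0)^{1-1/p}$. With $A=\max\{1,(t_1/t_2)^{2\alpha/\beta}\}$ we have $\frac1n+V_{t_1}\le A(\frac1n+V_{t_2})$, and so $u_n(t_1,0)\ge A^{-d/2}u_n(t_2,0)$. The quotient in the theorem is therefore at least $A^{-d/2}u_n(t_2,0)^{1/p}$, which tends to infinity by \eqref{lower}.
\end{proof}

\section{Harnack inequality}

The counter-examples are now complete, and we turn to Theorem~\ref{harnack}. With $W=1/V$, formula \eqref{mixture} reads
\begin{equation}\label{profile}
Z(t,x)=t^{-\alpha d/\beta}\,\Phi\Bigl(\frac{|x|}{2t^{\alpha/\beta}}\Bigr),\qquad
\Phi(\rho)=(4\pi)^{-d/2}\,\EE\bigl[W^{d/2}e^{-\rho^2W}\bigr].
\end{equation}
The profile $\Phi$ is positive and decreasing, and by dominated convergence it is $C^1$ on $(0,\infty)$. Away from the origin, the two inequalities require nothing more.

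Near the origin we need the size of $\Phi$. It is known from \cite{KSZ}, and we give a short proof covering the three regimes at once. We use the standard tail formula
\begin{equation}\label{tail}
\lim_{s\to\infty}s^\alpha\,\PP(S>s)=\frac1{\Gamma(1-\alpha)},
\end{equation}
which is also part of \cite[Section XIII.6, Theorem 1]{Feller}. The point is to estimate $\Phi'$ first. Radial differentiation raises the dimension by two, as in the proof of \cite[Lemma 3.1]{DKSZ}, and $d+2$ always exceeds $\beta$.

\begin{lemma}\label{near}
$\Phi(\rho)\sim\kappa(\rho)$ for $0<\rho\le1$.
\end{lemma}

\begin{proof}
We find the tail of $W$ by Breiman's argument \cite{Breiman}. By \eqref{tail}, the function $q(s)=s\,\PP(S^\alpha>s)$ is bounded on $(0,\infty)$ and has a positive limit at infinity. Moreover $\EE T^{-\beta/2}<\infty$, by the computation \eqref{moments} with $\beta/2$ in place of $\alpha$. Hence
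\[
Q(w):=w^{\beta/2}\,\PP(W>w)=\EE\bigl[T^{-\beta/2}q\bigl((wT)^{\beta/2}\bigr)\bigr]
\]
is bounded and has a limit $L>0$ at infinity.

Let $f(w)=w^{1+d/2}e^{-w}$, so that $-\Phi'(\rho)=2(4\pi)^{-d/2}\rho^{-d-1}\,\EE f(\rho^2W)$. Since $d+2>\beta$, the function $f'(w)w^{-\beta/2}$ is integrable on $(0,\infty)$. Writing $f(\rho^2W)=\int_0^{\rho^2W}f'(w)\,dw$, we obtain, as $\rho\downarrow0$,
\[
\rho^{-\beta}\,\EE f(\rho^2W)=\int_0^\infty f'(w)w^{-\beta/2}Q(w/\rho^2)\,dw\longrightarrow L\int_0^\infty f'(w)w^{-\beta/2}\,dw .
\]
The last integral equals $\frac\beta2\int_0^\infty f(w)w^{-1-\beta/2}\,dw>0$. As $-\Phi'$ is positive and continuous, it follows that $-\Phi'(\rho)\sim\rho^{\beta-d-1}$ on $(0,1]$. Thus
\[
\Phi(\rho)\sim1+\int_\rho^1s^{\beta-d-1}\,ds\sim\kappa(\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{harnack}]
Let $\theta=r_1/r_2=(t_1/t_2)^{\alpha/\beta}<1$ and $\rho_i=|x_i-y|/r_i$. Since $C$ may depend on $t_2/t_1$, it suffices to compare the numbers
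\[
U_i=t_i^{\alpha d/\beta}u(t_i,x_i)=\int_{\Rd}\Phi(\rho_i)\,u_0(y)\,dy .
\]
From $|x_1-x_2|\le2r\le r_1/2$ we get $\rho_2\le\theta(\rho_1+\frac12)$, and so
\[
\Phi(\rho_1)\le F(\rho_1)\,\Phi(\rho_2),\qquad\text{where}\quad F(\rho)=\frac{\Phi(\rho)}{\Phi\bigl(\theta(\rho+\frac12)\bigr)} .
\]
The function $F$ is continuous on $(0,\infty)$. For large $\rho$ we have $\theta(\rho+\frac12)\le\rho$, and hence $F(\rho)\le1$. Therefore $M=\sup_{\rho\ge1}F(\rho)$ is finite. It depends only on $d,\alpha,\beta$ and $\theta$.

\smallskip\noindent\textbf{Case: $d\ge\beta$.} Split the integral $U_1$ at $\rho_1=1$. Lemma~\ref{near} gives $U_1\lesssim P_1+MU_2$ and $P_2\lesssim U_2$. Thus $U_1\lesssim(P_1/P_2+M)\,U_2$, which is \eqref{nonlocal}.

\smallskip\noindent\textbf{Case: $d<\beta$.} Now $\Phi$ is bounded by Lemma~\ref{near}. So $F$ is bounded on all of $(0,\infty)$, and $U_1\le(\sup F)\,U_2$. This is \eqref{local}.

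\smallskip\noindent\textbf{The constant for $\beta=2$.} Take $t_1=1$, $r=\frac12$, $x_1=0$ and $x_2=-\nu/4$, where $\nu$ is a unit vector. For $\rho>1$, approximate the Dirac mass at $2\rho\nu$ by mollifiers supported outside $B_2(0)$. Add to them multiples, tending to zero, of a fixed bump supported in $B_{r_2}(x_2)\setminus B_2(0)$. These data have $P_1=0<P_2$, and in the limit either inequality yields
\[
\Phi(\rho)\le C\,\Phi\bigl(\theta(\rho+\tfrac18)\bigr).
\]
Suppose that $C\le C_0$ along a sequence $t_2\downarrow1$. Then $\Phi(\rho)\le C_0\Phi(\rho+\frac18)$ for all $\rho>1$, so $\Phi(2+j/8)\ge C_0^{-j}\Phi(2)$ for all integers $j\ge0$. On the other hand, for $\rho\ge2$ and any $K>0$,
\[
\rho^2W\ge W+\tfrac12\rho^2W\ge W+K\rho-\tfrac12K^2V .
\]
Here $V=S^{-\alpha}$, so \eqref{profile} and \eqref{moments} give $\Phi(\rho)\lesssim e^{-K\rho}\,\EE e^{K^2V/2}=e^{-K\rho}E_\alpha(K^2/2)$. For $K>8\log C_0$ the two bounds contradict each other.
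\end{proof}

\end{document}
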